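\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Speh}{\mathrm{Speh}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oo}{\mathfrak{o}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Twisted Jacquet modules: an epsilon dichotomy for division algebras of even index}
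\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a division algebra of even index $n$ over a $p$-adic field $F$. We decompose the twisted Jacquet modules of a family of representations of $\GL_2(D)$ indexed by the tempered representations $\sigma$ of $\GL_4(F)$. The family contains the generalized Speh representations $\Sp(\tau)$ with $\tau$ of degree four and of any depth. Each module is multiplicity free. Its constituents are the representations of $D^\times$ with a symplectic parameter $\phi$ for which the root number of $\wedge^2\sigma\otimes\phi^\vee$ has a prescribed sign. For $n=2$ this is the rule predicted by D.~Prasad. As a special case, his theorem on trilinear forms and root numbers extends to division algebras of every even index.
\end{abstract}

\maketitle

\section{Introduction}

On a quasi-split $p$-adic group, a Whittaker model is unique when it exists. On other groups, the Whittaker functionals of an irreducible representation form a representation of a group which is compact modulo the center, and one would like to decompose it in terms of Langlands parameters. The basic example is $\GL_2(D)$ for a division algebra $D$. When $D$ is a quaternion algebra, this group is essentially an orthogonal group and the answer is given by root numbers. A division algebra of larger index has no involution over its center, so the Gross--Prasad conjecture does not apply to it. In this paper we show that a root number rule nevertheless holds for every even index, for a family of representations which includes Speh representations of arbitrary depth.

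Let $F$ be a finite extension of $\mathbb{Q}_p$ and let $D$ be a central division algebra of index $n$ over $F$. Let $N\simeq D$ be the upper unitriangular subgroup of $\GL_2(D)$, and let $\psi$ be the composite of the reduced trace with a non-trivial character of $F$. The twisted Jacquet module $\pi_{N,\psi}$ of a representation $\pi$ of $\GL_2(D)$ is a representation of the diagonal subgroup $D^\times$. An irreducible representation $\rho$ of $D^\times$ has a Langlands parameter $\phi_\rho=\phi_0\otimes S_a$ of dimension $n$. Here $\phi_0$ is an irreducible representation of the Weil group $W_F$, and $S_a$ is the $a$-dimensional irreducible representation of $\SL_2(\C)$. We call $\dim\phi_0$ the \emph{degree} of $\rho$. It equals $\dim\rho$ when $\rho$ has depth zero.

For quaternionic $D$, Prasad proposed in \cite{Pra01} that the constituents of $\pi_{N,\psi}$ are determined by the root numbers of $\wedge^2\phi_\pi\otimes\phi_\rho^\vee$. For principal series this is his theorem on trilinear forms \cite{Pra90,Pra07}. For trivial central characters it is a case of the Gross--Prasad conjecture, proved by Waldspurger \cite{Wal12}. The same note predicts that $\Sp(\tau)_{N,\psi}$ is a character, which was proved by Nadimpalli and Sheth \cite{NS}. They also study $\Sp(\tau)_{N,\psi}$ for arbitrary $D$ when $\tau$ has depth zero, and determine it when $\dim\tau$ is odd or equal to $2$. For arbitrary $D$ and arbitrary depth, Beuzart-Plessis and Wan \cite{BW19} study the one-dimensional constituents in the case of discrete series.

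Assume from now on that $n$ is even. For a tempered representation $\sigma$ of $\GL_4(F)$ with central character $\omega_\sigma$, let $\pi_\sigma$ be the Jacquet--Langlands transfer to $\GL_2(D)$ of the Speh representation $\Speh(\sigma,n/2)$ of $\GL_{2n}(F)$. It is irreducible or zero. Our main result is the following (see Theorem \ref{main}).

\begin{theorem}\label{intro1}
The $D^\times$-representation $(\pi_\sigma)_{N,\psi}$ is multiplicity free. An irreducible representation $\rho$ occurs in it if and only if $\phi_\rho$ is symplectic with similitude character $\omega_\sigma$ and
\[\varepsilon(1/2,\wedge^2\phi_\sigma\otimes\phi_\rho^\vee)=-\omega_\sigma(-1)^{n/2}.\]
\end{theorem}

There is no condition on $p$, on the depth, or on the Hasse invariant of $D$. For $n=2$ the $\pi_\sigma$ exhaust the tempered representations of $\GL_2(D)$. If $\sigma$ is supercuspidal and $4\mid n$, then $\pi_\sigma=\Sp(\tau)$ with $\tau$ of degree four. So the theorem decomposes $\Sp(\tau)_{N,\psi}$ for all such $\tau$, and the exterior square that governs it is taken on the Galois side (see Corollary \ref{spehcor}). If $\sigma$ is induced from $\GL_2\times\GL_2$, we obtain a theorem on trilinear forms (see Corollary \ref{tricor}).

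\begin{theorem}\label{intro2}
Let $\tau_1,\tau_2,\tau_3$ be irreducible representations of $D^\times$, and suppose that $\phi_{\tau_i}=\phi_i\otimes S_{n/2}$ with $\dim\phi_i=2$ for $i=1,2$. Then $\Hom_{D^\times}(\tau_1\otimes\tau_2\otimes\tau_3,\C)$ has dimension at most one. It is non-zero if and only if $\phi_{\tau_3}$ is symplectic with similitude character $(\det\phi_1\det\phi_2)^{-1}$ and
\[\varepsilon(1/2,\phi_1\otimes\phi_2\otimes\phi_{\tau_3})=-1.\]
\end{theorem}

To our knowledge both statements are new for $n>2$. We make no claim about $\Sp(\tau)$ for $\tau$ of degree larger than four.

The proof uses a larger representation, the transfer $\Pi_\sigma$ of $\Speh(\sigma,n)$ to $\GL_4(D)$. It has a unique Whittaker model by a theorem of Cai \cite{Cai23}, and $\pi_\sigma\otimes\pi_\sigma$ appears in one of its Jacquet modules. We form an analogue over $D$ of the exterior square integral of Jacquet and Shalika \cite{JS90}, pairing $\Pi_\sigma$ with a principal series of $\GL_2(D)$ attached to $\rho$. A local argument gives multiplicity one and self-duality, and shows that $\rho$ occurs exactly when the integral has a pole at $s=0$. The parity of the order of this pole can be read from the local functional equation. A global argument then compares that equation with the one for $L(s,\wedge^2\sigma\times\rho^\vee)$.

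Several ideas are borrowed. Eulerian integrals built on the unique models of Speh representations come from the work of Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK}. Poles and functional equations of open-orbit periods were used to study distinction by Matringe \cite{Mat21} and by Suzuki and Xue \cite{SX24}. The comparison of two global functional equations follows a well-known method of Deligne and Henniart.

\section{Preliminaries}

We set up notation and state the results that we quote.

\subsection{}
Let $\oo$ be the ring of integers of $F$, let $\varpi$ be a uniformizer, and let $q=|\varpi|_F^{-1}$. The reduced norm and trace are denoted by $\Nr$ and $\Tr$. On $\GL_k(D)$ we write $\nu(g)=|g|=|\Nr\,g|_F$, so that multiplication by $x\in D^\times$ scales the Haar measure of $D$ by $|x|^n$. A character $\chi$ of $F^\times$ is identified with $\chi\circ\Nr$. Representations are smooth and complex. Parabolic induction, written $\times$, and Jacquet functors, written $r$, are normalized. The central character of $\rho$ is $\omega_\rho=\det\phi_\rho$.

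\subsection{}\label{gl2}
Let $G=\GL_2(D)$, with diagonal subgroup $T$ and maximal compact subgroup $K=\GL_2(\oo_D)$. For irreducible $\rho$, the representation $\rho\times\rho$ is irreducible \cite{Tad90}. Twisted Jacquet modules of finite length representations of $G$ are finite-dimensional, and
\begin{equation}\label{ps}
(\tau_1\times\tau_2)_{N,\psi}\simeq\tau_1\otimes\tau_2;
\end{equation}
see \cite{PR00}.

Let $H=\GL_4(D)$. Its root subgroups are denoted by $u_{ij}(D)$ and its upper unitriangular subgroup by $U$. We write $\psi$ also for the character $u\mapsto\psi(u_{12}+u_{23}+u_{34})$ of $U$. We embed $G$ in $H$ by
\[\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\begin{pmatrix}aI_2&bI_2\\cI_2&dI_2\end{pmatrix}.\]
Let $R\simeq M_2(D)$ be the group generated by $u_{12},u_{14},u_{32},u_{34}$, with the character $\Psi(u)=\psi(u_{12}+u_{34})$. The group $G$ normalizes $R$ and fixes $\Psi$. Put $t(x)=\diag(x,x,1,1)$.

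\subsection{}\label{speh}
For an irreducible unitary generic representation $\sigma$ of $\GL_4(F)$, let $\Speh(\sigma,k)$ be the associated Speh representation of $\GL_{4k}(F)$. If $\sigma$ is tempered, it is the unique irreducible subrepresentation of $\sigma\nu^{-(k-1)/2}\times\cdots\times\sigma\nu^{(k-1)/2}$.

Badulescu \cite{Bad07,Bad08} defines a map $\LJ$ from the Grothendieck group of $\GL_{kn}(F)$ to that of $\GL_k(D)$. It preserves central characters and commutes with twists, parabolic induction and Jacquet functors. It commutes with the Aubert involution up to sign. It kills representations induced from a Levi subgroup having a block of size not divisible by $n$. It sends a Speh representation to zero or to $\pm$ an irreducible unitary representation, and we write $|\LJ|$ when the sign is dropped. Put
\[\pi_\sigma=|\LJ|(\Speh(\sigma,n/2)),\qquad \Pi_\sigma=|\LJ|(\Speh(\sigma,n)).\]
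These are representations of $G$ and of $H$. For tempered $\sigma$, the properties of $\LJ$ give the following examples.
\begin{enumerate}
\item[(a)] If $\sigma$ is supercuspidal and $4\mid n$, then $\pi_\sigma=\Sp(\tau)$, where $\phi_\tau=\phi_\sigma\otimes S_{n/4}$.
\item[(b)] If $\sigma$ is supercuspidal and $4\nmid n$, then $\pi_\sigma$ is the cuspidal representation with parameter $\phi_\sigma\otimes S_{n/2}$.
\item[(c)] If $\sigma=\delta_1\times\delta_2$ with discrete series $\delta_i$ of $\GL_2(F)$, then $\pi_\sigma=\tau_1\times\tau_2$, where $\tau_i=|\LJ|(\Speh(\delta_i,n/2))$. If $\delta_i$ is supercuspidal, then $\phi_{\tau_i}=\phi_{\delta_i}\otimes S_{n/2}$.
\item[(d)] If $\phi_\sigma$ has a one-dimensional summand, then $\pi_\sigma=0$.
\end{enumerate}

For every unitary generic $\sigma$, we have
\begin{equation}\label{unique}
\dim(\Pi_\sigma)_{U,\psi}=1.
\end{equation}
This is proved in \cite{Cai23}. It also follows from the comparison of germ expansions in \cite{HV}, by the argument of \cite[Theorem 3.1]{NS}. The same uniqueness holds for $\Speh(\sigma,n)$ itself, with $M_n(F)$ in place of $D$, over every local field of characteristic zero \cite{CFGK}.

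\subsection{}
Root numbers are taken at $s=1/2$ and written $\varepsilon(X)$. We use the formulae
\begin{equation}\label{eps}
\varepsilon(X\oplus X^\vee)=\det X(-1),\qquad
\varepsilon(X\otimes S_a)=\varepsilon(X)^a\det(-\mathrm{Fr}\,|\,X^{I_F})^{a-1},
\end{equation}
the second for representations $X$ of $W_F$. For self-dual $X$, the determinant in the second formula is $-1$ raised to the multiplicity of the trivial representation in $X$.

Given a unitary character $\omega$ of $F^\times$, put $\rho^*=\rho^\vee\otimes\omega$. If $\rho\simeq\rho^*$, then $\phi_\rho$ is either orthogonal or symplectic with similitude character $\omega$. Suppose moreover that $\omega=\omega_\sigma$. Then $\wedge^2\phi_\sigma\otimes\phi_\rho^\vee$ is self-dual of determinant one, so
\[e(\sigma,\rho)=\omega_\rho(-1)\,\varepsilon(\wedge^2\phi_\sigma\otimes\phi_\rho^\vee)\]
is a sign which does not depend on the additive character.

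\begin{lemma}\label{signs}
Let $\sigma$ be tempered, let $\omega=\omega_\sigma$, and let $\rho\simeq\rho^*$.
\begin{enumerate}
\item If $\phi_\sigma$ has a one-dimensional summand, then $e(\sigma,\rho)=1$.
\item If $\phi_\sigma=\phi_1\oplus\phi_2$ with $\dim\phi_i=2$, then $e(\sigma,\rho)=\varepsilon(\phi_1\otimes\phi_2\otimes\phi_\rho^\vee)$.
\item If $\phi_\rho$ is orthogonal, then $e(\sigma,\rho)=1$. There are infinitely many such $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi_\sigma=\chi\oplus\phi_3$, then $\chi\phi_3\otimes\phi_\rho^\vee$ and $\wedge^2\phi_3\otimes\phi_\rho^\vee$ are dual to each other. In (2), the same holds for $\det\phi_1\otimes\phi_\rho^\vee$ and $\det\phi_2\otimes\phi_\rho^\vee$. As $n$ is even, each pair contributes $\omega_\rho(-1)$ by \eqref{eps}. This proves (1) and (2).

In (3), the representation $\wedge^2\phi_\sigma\otimes\phi_\rho^\vee$ is orthogonal. By \eqref{eps}, it has the same root number as its restriction to $W_F$. After unramified deformations, which do not change the sign, we may assume that this restriction has finite image. By Deligne's theorem \cite{Del76}, the root number is then determined by the obstruction to lifting to the spin group. The representation factors through
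\[\mathcal{G}=\{(g,h)\in\GL_4(\C)\times\mathrm{GO}_n(\C):\det g=\mathrm{sim}(h)\}.\]
The pullback of the spin cover to $\mathcal{G}$ splits uniquely over the simply connected normal subgroup $\SL_4(\C)$. Hence it comes from $\mathcal{G}/\SL_4(\C)=\mathrm{GO}_n(\C)$, and the obstruction depends only on $\phi_\rho$ and $\omega$. Replacing $\phi_\sigma$ by $\omega\oplus1\oplus1\oplus1$, we get $e(\sigma,\rho)=1$ from (1).

Finally, let $F'/F$ be quadratic, with character $\eta$. Take $\phi_\rho=\mathrm{Ind}_{F'}^F\theta\otimes S_{n/2}$, where $\theta$ is not Galois invariant and $\theta|_{F^\times}=\omega\eta^{n/2+1}$. These parameters are orthogonal, and there are infinitely many of them.
\end{proof}

\section{Multiplicity one and self-duality}\label{local}

In this section $\sigma$ is unitary and generic, and $\Pi=\Pi_\sigma$. We denote by $\omega$ the character through which the diagonal $D^\times$ acts on the line $\Pi_{U,\psi}$. It is unitary, since $\omega^n$ is the central character of $\Pi$. In the cases we need, it is identified with $\omega_\sigma$ in Lemma \ref{cuspidal}. For tempered $\sigma$, put $E_\sigma=(\pi_\sigma)_{N,\psi}$ and let $m(\sigma,\rho)$ be the multiplicity of $\rho$ in $E_\sigma$.

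\subsection{The Shalika module of $\Pi$}

\begin{theorem}\label{multone}
Let $\sigma$ be tempered. Then $m(\sigma,\rho)\leq1$ for all $\rho$, and $m(\sigma,\rho)=0$ unless $\rho\simeq\rho^*$.
\end{theorem}

The proof rests on three lemmas about the $G$-representation $V=\Pi_{R,\Psi}$. Fix a Whittaker functional on $\Pi$, and let $W_v$ be the Whittaker function of $v\in\Pi$. We have
\begin{equation}\label{ysupport}
W_v(t(x)u_{32}(y)u_{13}(z))=\psi(-zy)\,W_v(t(x)u_{32}(y)).
\end{equation}
So the integrand in
\[\kappa_v(x)=|x|^{-3n/2}\int_DW_v(t(x)u_{32}(y))\,dy,\qquad x\in D^\times,\]
is compactly supported, uniformly in $x$. Let $\cS$ be the space $C_c^\infty(D^\times)$, on which $T$ acts by
\begin{equation}\label{action}
((a,b)\kappa)(x)=\omega(b)\,\kappa(b^{-1}xa).
\end{equation}

\begin{lemma}\label{filtration}
There is an exact sequence of $T$-representations
\[0\longrightarrow\cS\longrightarrow r_N(V)\longrightarrow Q\longrightarrow0,\qquad
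Q=(r_{2,2}\Pi)_{N\times N,\psi\times\psi}\otimes|a/b|^{n/2},\]
and $Q$ is finite-dimensional. The map $v\mapsto\kappa_v$ factors through $r_N(V)$, is equivariant for \eqref{action}, and restricts to the identity on $\cS$.
\end{lemma}

\begin{proof}
Let $C$ be generated by $u_{12},u_{14},u_{34}$ and $N=\{u_{13}(z)u_{24}(z)\}$. Extend $\Psi$ to $C$ trivially on $N$. Both $u_{32}(D)$ and $u_{13}(D)$ normalize $C$ and fix this character, and their commutator gives the perfect pairing $\psi(zy)$. We have
\[C\,u_{32}(D)=RN,\qquad C\,u_{13}(D)=C':=\{u\in U:u_{23}=0\}.\]
By the Stone--von Neumann theorem (root exchange, see \cite[Chapter 7]{GRS}), integration over $u_{32}(D)$ gives an isomorphism $V_N\simeq\Pi_{C',\Psi}\otimes|b/a|^n$. Hence
\[r_N(V)\simeq\Pi_{C',\Psi}\otimes|b/a|^{3n/2}.\]

The group $u_{23}(D)$ acts on $\Pi_{C',\Psi}$, which is therefore the space of compactly supported sections of a sheaf on the dual group of $D$ \cite{BZ76}. As $D$ is a division algebra, $T$ has two orbits on this dual group. The open orbit has stabilizer $D^\times$ and stalk $\Pi_{U,\psi}$. It contributes $\cS$, by way of the values of Whittaker functions at $t(x)$. The stalk at the trivial character is $(r_{2,2}\Pi)_{N\times N,\psi\times\psi}\otimes|a/b|^{2n}$, and it contributes $Q$.
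\end{proof}

Let $z=\diag(\varpi,1)$, a central element of $T$.

\begin{lemma}\label{exponents}
If $\sigma$ is tempered, then $Q=(E_\sigma\otimes E_\sigma)\oplus Q'$. The element $z$ acts on $E_\sigma\otimes E_\sigma$ by a scalar of absolute value $1$, and its eigenvalues on $Q'$ have absolute value less than $1$.
\end{lemma}

\begin{proof}
Define the exponent $\lambda$ of an irreducible representation $\pi_1\otimes\pi_2$ by $|\omega_{\pi_1}(\varpi)|=q^{-\lambda}$. Put $s_i=i-(n+1)/2$, and apply the geometric lemma to $r_{2n,2n}(\sigma\nu^{s_1}\times\cdots\times\sigma\nu^{s_n})$. Its terms are indexed by integers $0\leq j_i\leq4$ with $\sum j_i=2n$. Since $\sigma$ is tempered, all exponents in such a term are at least $\sum j_is_i$. This sum is at least $-n^2/2$, with equality only if $j_i=4$ for all $i\leq n/2$.

Put $\Delta=\Speh(\sigma,n/2)$. It follows that the part of $r_{2n,2n}(\Delta\nu^{-n/4}\times\Delta\nu^{n/4})$ of exponent $-n^2/2$ is $\Delta\nu^{-n/4}\otimes\Delta\nu^{n/4}$, and that all other exponents are larger. The representation $\Speh(\sigma,n)$ embeds in $\Delta\nu^{-n/4}\times\Delta\nu^{n/4}$. By Frobenius reciprocity, the same two statements hold for its Jacquet module.

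Now apply $\LJ$. The part of $r_{2,2}\Pi$ of exponent $-n^2/2$ is $\pi_\sigma\nu^{-n/4}\otimes\pi_\sigma\nu^{n/4}$, which is irreducible or zero. It is a direct summand, because the other exponents are larger. Its contribution to $Q$ is
\[(E_\sigma\otimes E_\sigma)\otimes|a/b|^{-n/2}|a/b|^{n/2}=E_\sigma\otimes E_\sigma.\qedhere\]
\end{proof}

\begin{lemma}\label{key}
Let $\sigma$ be tempered and let $\rho$ be unitary. Then $\Hom_T(r_N(V),\rho\otimes\rho)$ has dimension at most one, and it is zero unless $\rho\simeq\rho^*$.
\end{lemma}

\begin{proof}
Put $\zeta=\omega_\rho(\varpi)$ and $J=r_N(\rho\times\rho)$. The module $J$ is an extension of $\rho\otimes\rho$ by itself. It does not split, since $\rho\times\rho$ is irreducible and so $\Hom_T(J,\rho\otimes\rho)$ is a line. The group $T$ is compact modulo its center. Hence a finite length $T$-module with all constituents $\rho\otimes\rho$ is semisimple as soon as $z$ and the center of $G$ act on it by scalars. Therefore $z-\zeta$ is non-zero on $J$, and its kernel and image both equal the socle $J_0$.

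Suppose that we are given $k$ independent maps $r_N(V)\to\rho\otimes\rho$. By Frobenius reciprocity and the irreducibility of $\rho\times\rho$, they give a surjection $V\to(\rho\times\rho)^k$. This induces a surjection $r_N(V)\to J^k$. By Lemma \ref{exponents}, $Q$ is killed by a polynomial $P(z)$ having a simple zero at $\zeta$. Then $P(z)r_N(V)\subseteq\cS$, so the image $\overline{\cS}$ of $\cS$ in $J^k$ contains $P(z)J^k=J_0^k$.

Thus the kernel of $z-\zeta$ on $\overline{\cS}$ has length $k$. The cokernel then also has length $k$, and it is semisimple. So $(\rho\otimes\rho)^k$ is a quotient of $\cS$. But $\cS$ is compactly induced from the character $\omega$ of $D^\times$, so that
\[\dim\Hom_T(\cS,\rho\otimes\rho)=\dim\Hom_{D^\times}(\omega,\rho\otimes\rho).\]
This is $1$ if $\rho\simeq\rho^*$ and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multone}.]
The constituents of $E_\sigma$ are unitary. By Lemmas \ref{filtration} and \ref{exponents}, the space $\Hom_T(r_N(V),\rho\otimes\rho)$ has dimension at least $m(\sigma,\rho)^2$. Now apply Lemma \ref{key}.
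\end{proof}

\subsection{A zeta integral}
For an irreducible unitary representation $\rho$ of $D^\times$, let
\[I(s,\rho)=\rho^\vee\nu^s\times\rho\,\omega^{-1}\nu^{-s}.\]
Let $\langle\,\cdot\,\rangle:\rho^\vee\otimes\rho\to\C$ be the natural pairing. For $v\in\Pi$ and a section $f$ of $I(s,\rho)$, we define
\begin{equation}\label{zeta}
\begin{aligned}
Z(v,f,s)&=\int_{D^\times N\backslash G}\int_DW_v(u_{32}(y)g)\,\langle f(g)\rangle\,dy\,dg\\
&=\int_K\int_{D^\times}\kappa_{kv}(x)\,|x|^s\,\langle(\rho^\vee(x)\otimes1)f(k)\rangle\,d^\times x\,dk.
\end{aligned}
\end{equation}
With $F$ in place of $D$, this is the Jacquet--Shalika integral for $\GL_4$. Let $M(s):I(s,\rho)\to I(-s,\rho^*)$ be the standard intertwining operator.

\begin{proposition}\label{lfe}
\begin{enumerate}
\item The integral \eqref{zeta} converges for large $\mathrm{Re}(s)$ and is rational in $q^{-s}$ for flat sections. It is not identically zero. There is a non-zero rational function $\Gamma(s,\sigma,\rho)$ such that
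\[Z(v,M(s)f,-s)=\Gamma(s,\sigma,\rho)\,Z(v,f,s).\]
\item Let $\sigma$ and $\sigma'$ be tempered, with the same character $\omega$, and let $\rho\simeq\rho^*$. Then
\[\lim_{s\to0}\frac{\Gamma(s,\sigma,\rho)}{\Gamma(s,\sigma',\rho)}=(-1)^{m(\sigma,\rho)-m(\sigma',\rho)}.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Under Frobenius reciprocity, $Z$ corresponds to the $T$-map
\[\ell_s:r_N(V)\to\rho\nu^{-s}\otimes\rho^*\nu^s,\qquad\ell_s(v)=\int_{D^\times}\kappa_v(x)\rho(x)^{-1}|x|^s\,d^\times x.\]
On $\cS$ it is entire, and non-zero for every $s$. The function $\kappa_v$ vanishes for large $|x|$. If a polynomial $P(z)$ kills $Q$, then $P(z)\kappa_v\in\cS$. This gives convergence, and shows that $P(\omega_\rho(\varpi)q^{ns})\,\ell_s$ is a Laurent polynomial in $q^{-s}$. For all but finitely many values of $q^{-s}$, there is no non-zero map $Q\to\rho\nu^{-s}\otimes\rho^*\nu^s$. For those $s$ we have
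\[\dim\Hom_G(V\otimes I(s,\rho),\C)\leq\dim\Hom_T(\cS,\rho\nu^{-s}\otimes\rho^*\nu^s)=1.\]
This proves (1).

For (2), we claim that $\ell_s$ has a pole of order exactly $m=m(\sigma,\rho)$ at $s=0$. By Lemma \ref{exponents}, the order is at most one. A non-zero residue vanishes on $\cS$, so it gives a non-zero map $Q\to\rho\otimes\rho$, and then $m=1$. Conversely, suppose that $m=1$ and that $\ell_s$ is holomorphic at $0$. Then $\ell_0$ is non-zero on $\cS$, while $Q\to\rho\otimes\rho$ gives a non-zero map which vanishes on $\cS$. This contradicts Lemma \ref{key}, and the claim follows.

Thus $Z(v,f,s)=s^{-m}(Z_0(v,f)+O(s))$ with $Z_0\neq0$. Fix an isomorphism $\rho\simeq\rho^*$. It identifies $I(-s,\rho^*)$ with $I(-s,\rho)$, and it identifies the two pairings up to a constant. Since $I(0,\rho)$ is irreducible, the leading Laurent coefficient of $M(s)$ at $0$ is a scalar. Hence
\[\Gamma(s,\sigma,\rho)=(-1)^m\,c\,s^{-r}(1+O(s)),\]
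where $c\neq0$ and $r$ depend only on $\rho$ and $\omega$.
\end{proof}

\section{Proof of the epsilon dichotomy}

\begin{theorem}\label{main}
Let $\sigma$ be a tempered representation of $\GL_4(F)$. Then $(\pi_\sigma)_{N,\psi}$ is the direct sum, each taken once, of the irreducible representations $\rho$ of $D^\times$ such that $\phi_\rho$ is symplectic with similitude character $\omega_\sigma$ and
\[\varepsilon(\wedge^2\phi_\sigma\otimes\phi_\rho^\vee)=-\omega_\sigma(-1)^{n/2}.\]
\end{theorem}

In view of Section \ref{local}, it remains to compare $\Gamma(s,\sigma,\rho)$ with the gamma factor of $\wedge^2\phi_\sigma\otimes\phi_\rho^\vee$. We do this globally, and we begin with the unramified places.

\subsection{The unramified computation}
In this subsection $D$ is replaced by $A=M_n(F)$, and $\psi$ is unramified. The definitions of Section \ref{gl2} and the integral \eqref{zeta} still make sense. Let $\sigma=\chi_1\times\cdots\times\chi_4$ be unramified, unitary and generic, and put $\alpha_i=\chi_i(\varpi)$. Then $\Speh(\sigma,n)$ is induced from the characters $\chi_i\circ\det$ of $\GL_n(F)$. Let $\rho$ be an unramified irreducible unitary representation of $\GL_n(F)$. Maximal compact subgroups have volume one.

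\begin{proposition}\label{unram}
The group $A^\times$ acts on the Whittaker functional of $\Speh(\sigma,n)$ by $\omega_\sigma$. For normalized spherical data and large $\mathrm{Re}(s)$, we have
\[Z(v^\circ,f^\circ,s)=L(s+1/2,\wedge^2\sigma\times\rho^\vee)\,\Phi(s),\]
where $\Phi(s)$ depends only on $\rho$ and $\omega_\sigma$.
\end{proposition}

\begin{proof}
Let $W_k$ be the normalized spherical Whittaker function of $\chi_1\times\cdots\times\chi_k$ on $\GL_k(A)$. We compute it with Godement sections, as in \cite[\S7]{Jac09}. Let $\mathbf{1}$ be the characteristic function of the integral matrices, and put
\[
W_k'(g)=\chi_k(g)|g|^{\frac{(k-1)n}{2}}\int_{\GL_{k-1}(A)}\Bigl(\int_{A^{k-1}}\mathbf{1}\bigl(h\,(I_{k-1},X)\,g\bigr)\psi(-X_{k-1})\,dX\Bigr)W_{k-1}(h^{-1})\chi_k(h)|h|^{\frac{kn}{2}}\,dh.
\]
This is the Jacquet integral of the spherical section whose value at $1$ is $\prod_{i<k}\prod_{j=1}^nL(j,\chi_k\chi_i^{-1})$. These factors are finite because $\sigma$ is unitary and generic. So, by analytic continuation in the $\chi_i$, the function $W'_k$ lies in the Whittaker model.

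Take $g=\diag(t_1,\dots,t_k)$, and write $h^{-1}=u\,\diag(t_1',\dots,t_{k-1}')\,k_0$ in the Iwasawa decomposition. Put $\cL_i=t_i\oo^n$ and $\cL_i'=t_i'\oo^n$. The integrand vanishes unless $\cL_i\subseteq\cL_i'$ for all $i$. The $(i,j)$ entry of $u^{-1}$ runs over $t_i'M_n(\oo)t_j^{-1}$, which has volume $|t_i'/t_j|^n$. The integrals of $\psi$ over $u$ and $X$ vanish unless $\cL_i'\subseteq\cL_{i+1}$ for all $i$. The powers of $|t_i'|$ cancel, and those of $|t_i|$ combine to the square root of the modulus character $\delta_k$. In particular $W_k'(1)=1$, so $W_k'=W_k$. By induction, $W_k(g)=\delta_k^{1/2}(g)\,w_k(\cL_1,\dots,\cL_k)$, where $w_1(\cL_1)=\alpha_1^{l(\cL_1)}$ and
\begin{equation}\label{gt}
w_k(\cL)=\sum_{\cL_1\subseteq\cL_1'\subseteq\cL_2\subseteq\cdots\subseteq\cL_{k-1}'\subseteq\cL_k}\alpha_k^{l(\cL)-l(\cL')}\,w_{k-1}(\cL').
\end{equation}
Here $l$ is the sum of the valuations of the determinants. Taking all $\cL_i$ equal gives the first assertion.

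We now use the Hall algebra \cite[Chapters II and V]{Mac95}. For functions on isomorphism classes of finite $\oo$-modules, put
\[(h*h')(M)=\sum_{M'\subseteq M}h(M/M')\,h'(M').\]
This product is commutative. Let $\varphi$ be the zonal spherical function of $\rho^\vee$, viewed as a function on lattices. The transform
\[\widehat{h}=\sum_{\cL\subseteq\oo^n}h(\oo^n/\cL)\,q^{-l(\cL)(s+n/2)}\,\varphi(\cL)\]
takes $*$ to multiplication. Let $[a]$ be the function $M\mapsto a^{\mathrm{length}(M)}$. Then $\widehat{[\chi(\varpi)]}=L(s+1/2,\rho^\vee\otimes\chi)$ for unramified $\chi$.

By \eqref{ysupport}, only integral $y$ contribute to $\kappa_{v^\circ}$. Since $\delta_4^{1/2}(t(x))=|x|^{2n}$, we get
\[\kappa_{v^\circ}(x)=|x|^{n/2}\,w_4(\cL,\cL,\oo^n,\oo^n),\qquad\cL=x\oo^n.\]
By \eqref{gt}, this value of $w_4$ is a sum over the diagrams of lattices
\[\cL\subseteq\mathcal{Y}_1\subseteq\mathcal{X},\mathcal{X}'\subseteq\mathcal{Y}_2\subseteq\oo^n.\]
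Reading off the weights, we find that it equals $([\alpha_1\alpha_2]*h*[\alpha_3\alpha_4])(\oo^n/\cL)$, where $h$ is the pointwise product
\[h=([\alpha_1]*[\alpha_2])\cdot([\alpha_3]*[\alpha_4]).\]
Thus $Z(v^\circ,f^\circ,s)=\widehat{[\alpha_1\alpha_2]}\,\widehat{h}\,\widehat{[\alpha_3\alpha_4]}$.

The value $h(M)$ is a sum over pairs of submodules of $M$. Sorting the pairs by their intersection and their sum gives $h=[\alpha_1\alpha_3]*h_0*[\alpha_2\alpha_4]$, where
\[h_0(M)=\sum_{M=M_1\oplus M_2}[\alpha_1\alpha_4](M_1)\,[\alpha_2\alpha_3](M_2).\]
Therefore
\[\Phi=\widehat{h}\Big/\prod_{i\in\{1,2\},\,j\in\{3,4\}}\widehat{[\alpha_i\alpha_j]}\]
is a power series in $\alpha_1\alpha_4$ and $\alpha_2\alpha_3$. It is also symmetric in $\alpha_1$ and $\alpha_2$, because $h$ is. Hence it is a power series in $\alpha_1\alpha_2\alpha_3\alpha_4=\omega_\sigma(\varpi)$.
\end{proof}

\subsection{Globalization}
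We avoid archimedean computations by comparing two automorphic representations which agree at infinity.

\begin{lemma}\label{glob}
Let $\sigma$ be tempered, with $\omega_\sigma$ of finite order. There exist a totally imaginary number field $k$, distinct finite places $v,v_0$ with $k_v=F$, and unitary cuspidal representations $\Sigma,\Sigma'$ of $\GL_4(\A_k)$ with the following properties.
\begin{enumerate}
\item $\Sigma$ and $\Sigma'$ have the same archimedean components and the same central character $\omega$, and $\omega_v=\omega_\sigma$.
\item $\Sigma_v$ is obtained from $\sigma$ by twisting its discrete series factors by unitary unramified characters.
\item $\Sigma'_v$, $\Sigma_{v_0}$ and $\Sigma'_{v_0}$ are tempered principal series.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the usual limit multiplicity argument (cf.\ \cite{Clo86}). Choose a CM extension $k/k^+$ with $k^+\neq\mathbb{Q}$, and three split places $v,v_0,v_1$ of $k^+$ with $k^+_v=F$. Fix a place of $k$ above each of them. Let $\mathbf{U}$ be a totally definite unitary group in four variables. Extend $\omega_\sigma$ to an automorphic character of finite order of its center.

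Consider automorphic forms on $\mathbf{U}$ which have this central character and are invariant under $\mathbf{U}(k^+\otimes\mathbb{R})$. Take the Poincar\'e series of a function which is compactly supported modulo the center at $v,v_0,v_1$, and shrink the level elsewhere. Then only central rational elements contribute to its matrix coefficient on a given compact set. So the regular representation of $\mathbf{U}(k_v^+)\times\mathbf{U}(k_{v_0}^+)\times\mathbf{U}(k_{v_1}^+)$, with the given central character, is weakly contained in the automorphic spectrum. Hence any triple of tempered representations with this central character is a limit of automorphic ones in the Fell topology.

Apply this with $\sigma$, and then with a tempered principal series, at $v$. In both cases take a tempered principal series at $v_0$ and a supercuspidal representation at $v_1$. Let $\Sigma$ and $\Sigma'$ be the base changes of close enough approximations \cite[Corollaire 5.3]{Lab11}. They are cuspidal because of $v_1$, and they satisfy (1). They are tempered at all finite places by \cite[Corollary VII.1.11]{HT01}. The cuspidal support is continuous on the unitary dual \cite{Tad88}, and it separates the connected components of the tempered dual of $\GL_4$. This gives (2) and (3).
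\end{proof}

Fix these data and a non-trivial character of $\A_k/k$. Let $S$ be a finite set of finite places, of even cardinality, which contains $v$, $v_0$ and all places where $\Sigma$, $\Sigma'$ or the additive character is ramified. There is a central division algebra $\DD$ of index $n$ over $k$ such that $\DD_v=D$, $\DD_w$ is a division algebra for $w\in S$, and $\DD_w$ is split for $w\notin S$. We now regard $G$, $H$ and their subgroups as groups over $k$, and we write $[X]=X(k)\backslash X(\A_k)$.

The residual representations $\Speh(\Sigma,n)$ and $\Speh(\Sigma',n)$ are compatible with $\DD$ at every place, by \eqref{unique}. By \cite[Theorem 5.1]{Bad08}, they transfer to discrete automorphic representations $\Pi$ and $\Pi'$ of $H(\A_k)$.

\begin{lemma}\label{cuspidal}
The representations $\Pi$ and $\Pi'$ are cuspidal. At every place $w$, the group $\DD_w^\times$ acts on the Whittaker functionals of $\Pi_w$ and $\Pi'_w$ by $\omega_w$.
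\end{lemma}

\begin{proof}
If $\Pi$ were not cuspidal, then $\Speh(\Sigma,j)$ would be compatible with $\DD$ for some $j<n$, by \cite[\S5]{Bad08}. But $\Speh(\Sigma_{v_0},j)$ is induced from $\GL_j^4$, so its transfer is zero.

Since $\DD$ is a division algebra, cusp forms on $H$ have the usual Fourier expansion. So their Whittaker coefficients $W_\varphi$ are not all zero. By local uniqueness, $W_\varphi(hg)=\chi(h)W_\varphi(g)$ for a character $\chi$ of $\DD^\times(\A_k)$ which is trivial on $\DD^\times(k)$. By Proposition \ref{unram}, $\chi_w=\omega_w$ for almost all $w$. Weak approximation gives $\chi=\omega$. The same argument applies to $\Pi'$.
\end{proof}

\subsection{The global integral}
For $w\in S$ and an irreducible unitary representation $\rho_w$ of $\DD_w^\times$, put
\[\delta_w(s,\rho_w)=\frac{\Gamma(s,\Sigma_w,\rho_w)}{\Gamma(s,\Sigma_w',\rho_w)}\cdot
\frac{\gamma(s+1/2,\wedge^2\phi_{\Sigma'_w}\otimes\phi_{\rho_w}^\vee)}{\gamma(s+1/2,\wedge^2\phi_{\Sigma_w}\otimes\phi_{\rho_w}^\vee)}.\]
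This is a rational function of $q_w^{-s}$, and $\delta_w(s,\rho_w\nu^t)=\delta_w(s-t,\rho_w)$.

\begin{proposition}\label{product}
Let $\rho$ be an irreducible unitary automorphic representation of $\DD^\times(\A_k)$ which is unramified at the finite places outside $S$. Assume that $\rho_{v_0}$ has degree $n$. Then $\prod_{w\in S}\delta_w(s,\rho_w)=1$.
\end{proposition}

\begin{proof}
Let $E(g,f,s)$ be the Eisenstein series on $G$ attached to a section $f$ of $I(s,\rho)$. For $\varphi\in\Pi$, put
\[\mathcal{I}(\varphi,f,s)=\int_{\A_k^\times\backslash[G]}\Bigl(\int_{[R]}\varphi(ug)\Psi(u)^{-1}du\Bigr)E(g,f,s)\,dg.\]
As in \cite{JS90}, the inner integral is rapidly decreasing. So $\mathcal{I}$ is meromorphic in $s$, and
\begin{equation}\label{gfe}
\mathcal{I}(\varphi,M(s)f,-s)=\mathcal{I}(\varphi,f,s).
\end{equation}

For large $\mathrm{Re}(s)$, we unfold the Eisenstein series. This produces the Fourier coefficient of $\varphi$ along $RN$. By root exchange \cite[Lemma 7.1]{GRS}, it equals the integral over $u_{32}(\DD(\A_k))$ of the coefficient along the group $C'$ of Lemma \ref{filtration}. We expand the latter along $u_{23}$. The constant term is zero by cuspidality, and the other terms are $W_\varphi(t(\xi)\,\cdot\,)$ with $\xi\in\DD^\times(k)$. Hence
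\[\mathcal{I}(\varphi,f,s)=\int_{\A_k^\times\DD^\times(k)N(\A_k)\backslash G(\A_k)}\int_{\DD(\A_k)}W_\varphi(u_{32}(y)g)\,f(g)\,dy\,dg.\]
The convergence is absolute. Indeed, $W_\varphi(t(x)u_{32}(y))$ is bounded by a Schwartz function of $(x,y)$ times a fixed power of $|x|^{-1}$, by \eqref{ysupport} and the analogous identity for $u_{23}$.

By Lemma \ref{cuspidal}, the integral over $\A_k^\times\backslash[\DD^\times]$ is the Petersson pairing of $\rho^\vee$ and $\rho$. So $\mathcal{I}$ is the product of the local integrals \eqref{zeta}. For factorizable data which are spherical outside $S$ and infinity, Proposition \ref{unram} gives
\begin{equation}\label{euler}
\mathcal{I}(\varphi,f,s)=Z_\infty(s)\,\Phi^S(s)\,L^S(s+1/2,\wedge^2\Sigma\times\rho^\vee)\prod_{w\in S}Z(\varphi_w,f_w,s).
\end{equation}
The same formula holds for $\varphi'\in\Pi'$. Since $\Pi_\infty=\Pi'_\infty$, we may take $\varphi'_\infty=\varphi_\infty$. The factor $Z_\infty\Phi^S$ is then the same for $\varphi$ and $\varphi'$.

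We can arrange that $Z_\infty$ is not identically zero. Start from a Whittaker function which is non-zero at $1$. Convolution along $u_{23}$ localizes the integral near $x=1$, and then convolution along $u_{13}$ localizes it near $y=0$. By density we may take the data to be $K$-finite. At $w\in S$, choose the data so that both local integrals are non-zero. Then
\begin{equation}\label{ratio}
\frac{\mathcal{I}(\varphi,f,s)}{\mathcal{I}(\varphi',f,s)}=
\frac{L^S(s+1/2,\wedge^2\Sigma\times\rho^\vee)}{L^S(s+1/2,\wedge^2\Sigma'\times\rho^\vee)}
\prod_{w\in S}\frac{Z(\varphi_w,f_w,s)}{Z(\varphi'_w,f_w,s)}.
\end{equation}

The Jacquet--Langlands transfer of $\rho$ is cuspidal, because it is supercuspidal at $v_0$. Its components at $w\in S$ therefore have the parameters $\phi_{\rho_w}$. The exterior squares of $\Sigma$ and $\Sigma'$ are automorphic, with the expected parameters at all places \cite{Kim03,Hen09}. So the $L$-functions in \eqref{ratio} are meromorphic and satisfy the Rankin--Selberg functional equation.

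After clearing denominators, \eqref{ratio} holds for all flat sections $f_\infty\otimes f_S$. It extends to all $s$ and, by linearity, to meromorphic sections. Apply it also to $\rho^*$ and $M(s)f$ at the point $-s$, and note that $\wedge^2\Sigma\otimes(\rho^*)^\vee$ is the dual of $\wedge^2\Sigma\otimes\rho^\vee$. By \eqref{gfe} and Proposition \ref{lfe}(1), we obtain
\[\prod_{w\in S}\frac{\Gamma(s,\Sigma_w,\rho_w)}{\Gamma(s,\Sigma'_w,\rho_w)}=
\frac{L^S(1/2+s,\wedge^2\Sigma\times\rho^\vee)}{L^S(1/2-s,\wedge^2\Sigma^\vee\times\rho)}\cdot
\frac{L^S(1/2-s,\wedge^2\Sigma'^\vee\times\rho)}{L^S(1/2+s,\wedge^2\Sigma'\times\rho^\vee)}.\]
The right-hand side is a ratio of products of gamma factors over $S$ and the archimedean places. The archimedean factors for $\Sigma$ and $\Sigma'$ cancel, and the proposition follows.
\end{proof}

\begin{corollary}\label{constant}
The function $\delta_v(s,\rho_v)$ is a constant which does not depend on $\rho_v$.
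\end{corollary}

\begin{proof}
Choose unitary representations $\rho_w$ for $w\in S$, with $\rho_{v_0}$ of degree $n$. For each $w\in S$, choose an irreducible constituent $\lambda_w$ of the restriction of $\rho_w$ to $\oo_{\DD_w}^\times$. There are non-zero functions on $[\DD^\times]$ of type $\otimes\lambda_w$ which are spherical at the other finite places, since no condition is imposed at infinity. As $[\DD^\times]$ is compact modulo the center, we obtain an automorphic representation as in Proposition \ref{product} whose components at $S$ are $\rho_w\nu^{t_w}$, with $t_w\in i\mathbb{R}$.

We may twist it by any unitary Hecke character which is unramified at all finite places. The group $\prod_{w\in S}k_w^\times/\oo_w^\times$ injects into $\A_k^\times/k^\times\widehat{\oo}_k^\times$, so the restrictions of these characters are dense in its dual. Hence $\prod_w\delta_w(s-t_w,\rho_w)=1$ for a dense set of $(t_w)$. It follows that $\prod_w\delta_w(s_w,\rho_w)=1$ identically in independent variables $s_w$, so each factor is constant. Now vary $\rho_v$, keeping the other $\rho_w$ fixed.
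\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
If $\phi_\rho$ is symplectic with similitude character $\omega_\sigma$, then $\omega_\rho=\omega_\sigma^{n/2}$. So, by Lemma \ref{signs}(3), we have to show that $E_\sigma$ is the multiplicity-free sum of those $\rho\simeq\rho^\vee\otimes\omega_\sigma$ for which $e(\sigma,\rho)=-1$.

If $\phi_\sigma$ has a one-dimensional summand, this follows from Section \ref{speh}(d) and Lemma \ref{signs}(1). Otherwise, $\sigma$ is a discrete series or is of the form $\delta_1\times\delta_2$ as in Section \ref{speh}(c). The statement is unchanged when $(\sigma,\rho)$ is replaced by $(\sigma\nu^t,\rho\nu^{2t})$. By \eqref{ps} and Lemma \ref{signs}(2), it is also unchanged when $\delta_1\times\delta_2$ is replaced by $\delta_1\nu^t\times\delta_2\nu^{-t}$. We may therefore assume that $\omega_\sigma$ has finite order and that $\sigma=\Sigma_v$, with $\Sigma$ as in Lemma \ref{glob}. Put $\sigma'=\Sigma'_v$.

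By Lemma \ref{cuspidal}, the character $\omega$ of Section \ref{local} equals $\omega_\sigma$ for both $\sigma$ and $\sigma'$. By Theorem \ref{multone}, it remains to determine $m(\sigma,\rho)\in\{0,1\}$ for $\rho\simeq\rho^*$. We have $m(\sigma',\rho)=0$ and $e(\sigma',\rho)=1$. The gamma factor at $1/2$ of a tempered self-dual parameter is its root number. So Proposition \ref{lfe}(2) gives
\[\delta_v(0,\rho)=(-1)^{m(\sigma,\rho)}\,e(\sigma,\rho).\]
By Corollary \ref{constant}, this sign does not depend on $\rho$.

The module $E_\sigma$ is finite-dimensional, while infinitely many $\rho$ have $e(\sigma,\rho)=1$ by Lemma \ref{signs}(3). Some such $\rho$ has $m(\sigma,\rho)=0$, so the sign is $1$. Thus $(-1)^{m(\sigma,\rho)}=e(\sigma,\rho)$ for every $\rho\simeq\rho^*$.
\end{proof}

\section{Further results}

We spell out Theorem \ref{main} for the examples of Section \ref{speh}. In each case, a twist reduces the statement to the unitary situation.

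\begin{corollary}\label{spehcor}
Let $\phi$ be an irreducible four-dimensional representation of $W_F$. If $4\mid n$, let $\pi=\Sp(\tau)$, where $\phi_\tau=\phi\otimes S_{n/4}$. If $4\nmid n$, let $\pi$ be the cuspidal representation of $\GL_2(D)$ with parameter $\phi\otimes S_{n/2}$. Then
\[\pi_{N,\psi}\simeq\bigoplus_\rho\rho,\]
where $\rho$ runs over the irreducible representations of $D^\times$ such that $\phi_\rho$ is symplectic with similitude character $\det\phi$ and $\varepsilon(\wedge^2\phi\otimes\phi_\rho^\vee)=-\det\phi(-1)^{n/2}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to cases (a) and (b) of Section \ref{speh}.
\end{proof}

\begin{corollary}\label{tricor}
Let $\phi_{\tau_i}=\phi_i\otimes S_{n/2}$ with $\dim\phi_i=2$, for $i=1,2$. Then $\tau_1\otimes\tau_2$ is multiplicity free. It contains $\rho$ if and only if $\phi_\rho$ is symplectic with similitude character $\det\phi_1\det\phi_2$ and $\varepsilon(\phi_1\otimes\phi_2\otimes\phi_\rho^\vee)=-1$.
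\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to case (c) of Section \ref{speh}, and use \eqref{ps} and Lemma \ref{signs}(2).
\end{proof}

Taking $\rho=\tau_3^\vee$ gives Theorem \ref{intro2}. For some $\rho$, the root number can be read directly from the exterior square of $\phi$.

\begin{corollary}\label{explicit}
Let $\pi$ and $\phi$ be as in Corollary \ref{spehcor}, and let $\phi_\rho=\phi_0\otimes S_a$ with $a$ even. Then $\rho$ occurs in $\pi_{N,\psi}$ if and only if $\phi_0$ is orthogonal with similitude character $\det\phi$ and has odd multiplicity in $\wedge^2\phi$.
\end{corollary}

\begin{proof}
Since $a$ is even, $\phi_\rho$ is symplectic exactly when $\phi_0$ is orthogonal. In that case $X=\wedge^2\phi\otimes\phi_0^\vee$ is self-dual of determinant one, so $\varepsilon(X)^a=1$. Also $\omega_\rho(-1)=\det\phi_0(-1)^a=1$. By \eqref{eps}, the sign $e(\sigma,\rho)$ is $-1$ raised to the multiplicity of $\phi_0$ in $\wedge^2\phi$.
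\end{proof}

\begin{remark}
When $4\mid n$, Corollary \ref{explicit} gives all constituents of $\Sp(\tau)_{N,\psi}$ of degree at most two. If $\tau$ has depth zero, these include the constituents of the summand $X$ of \cite[\S4.2.2]{NS}. The action of a uniformizer on that summand is computed there only for $\dim\tau=2$.
\end{remark}

\begin{remark}
For $n=2$, every $\rho$ with $\omega_\rho=\omega_\sigma$ has a symplectic parameter with similitude character $\omega_\sigma$, so the first condition in Theorem \ref{main} only fixes the central character. The theorem then gives the rule of \cite{Pra01} for all tempered representations and all central characters. Its proof uses neither the theorem on trilinear forms nor the Gross--Prasad conjecture. For general $n$, the sign is the one that the Gross--Prasad conjecture attaches to $\mathrm{SO}_6\times\mathrm{SO}_{n+1}$, although it here governs a branching problem for $\GL_2(D)$.
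\end{remark}

\end{document}
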